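\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\stmod}{\operatorname{\underline{mod}}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\stHom}{\operatorname{\underline{Hom}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\repdim}{\operatorname{rep.dim.}}
\newcommand{\gldim}{\operatorname{gl.dim.}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
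\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{frontmatter}

\title{Representation dimension of selfinjective algebras with coherent Yoneda algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the representation dimension of a selfinjective algebra exceeds the depth of its Yoneda algebra, whenever the latter is finitely generated and coherent. In particular, the lower bound of Bergh and Oppermann for quantum complete intersections holds for all values of the parameters. We also prove the conjecture of Herschend, Iyama and Oppermann on $n$-representation infinite algebras in the coherent case.
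\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

The representation dimension of a finite dimensional algebra is the least global dimension of the endomorphism algebra of a generator-cogenerator. Auslander, who defined it in \cite{Au}, showed that it is at most two exactly for the representation-finite algebras, and that for a selfinjective algebra it is bounded by the Loewy length. It is always finite \cite{I}, and it has recently been shown to be at most three for tame algebras \cite{CCWX}. Lower bounds are difficult, since they require control of all generator-cogenerators. The first examples of dimension greater than three were the exterior algebras, for which Rouquier proved that Auslander's bound is attained \cite{R}.

Two general methods have grown out of Rouquier's theorem. One uses families of modules parametrised by an algebraic variety \cite{KK,O}. The other uses a commutative ring of operators over which cohomology is finitely generated \cite{Be,BIKO}. Both depend on a commutative ring, and this is a real restriction already for the \emph{quantum complete intersections}
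\[
  K\langle x_1,\dots,x_n\rangle \big/
  \big(x_i^{a_i},\ x_jx_i-q_{ij}x_ix_j \text{ for } i<j\big),
\]
where $a_i\geqslant 2$ and the $q_{ij}$ are nonzero elements of the field $K$. Bergh and Oppermann proved that the representation dimension of such an algebra is at most $2n$, and that it is at least $n+1$ if all the $q_{ij}$ are roots of unity \cite{BO1,BO2}. They also showed that the finite generation hypothesis fails for all other parameters \cite[Theorem~5.5]{BO2}. Their general lower bound is $c+1$, where $c$ is the largest number of generators which commute pairwise up to roots of unity \cite[Corollary~5.6]{BO2}. For generic parameters this bound is $2$. Thus their work leaves open the problem whether the bound $n+1$ always holds, even for quantum exterior algebras, that is, when all $a_i$ equal $2$.

The purpose of this paper is to give a lower bound which needs no commutative ring, and to solve this problem. The \emph{Yoneda algebra} of $A$ is $E(A)=\Ext^*_A(A/\rad A,A/\rad A)$. Its \emph{depth} is the least $i$ such that $\Ext^i_{E(A)}(E(A)_0,E(A))\neq0$, the extensions being those of right modules. Our main result reads as follows.

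\begin{maintheorem}
\label{th:A}
Let $A$ be a basic and connected non-semisimple selfinjective algebra. Assume that $E(A)$ is left noetherian or, more generally, finitely generated and graded left coherent. Then
\[
  \repdim A\geqslant \depth E(A)+1 .
\]
\end{maintheorem}

Assem, Skowro\'nski and Trepode \cite{AST} study approximation resolutions over $A$ by passing to $A/\soc A$, using that morphisms between nonprojective indecomposables can only reach a projective module through its radical, and leave it through its socle factor. In one step of our proof, the same observation shows that the projection $A/\soc A\to A/\rad A$ is nonzero in the stable category. We write this projection as a product of $\depth E(A)-1$ morphisms, chosen once and for all. For any given generator, a sufficiently high cosyzygy of each factor vanishes on that generator, and this rules out short resolutions.

Two selfinjective algebras are \emph{socle equivalent} if their quotients by the socle are isomorphic. Combining Theorem~\ref{th:A} with the exchange of projective summands in the manner of \cite{AST}, we obtain our second result.

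\begin{maintheorem}
\label{th:B}
Let $A$ be a quantum complete intersection on $n$ generators with arbitrary parameters, or a selfinjective algebra socle equivalent to one. Then
\[
  n+1\leqslant\repdim A\leqslant 2n .
\]
If all the exponents equal $2$, then $\repdim A=n+1$.
\end{maintheorem}

The last statement has the following generalisation, which includes the Koszul duals of all noetherian Koszul Artin--Schelter regular algebras.

\begin{maincorollary}
\label{cor:C}
The representation dimension of a non-semisimple selfinjective Koszul algebra with graded coherent Koszul dual equals its Loewy length.
\end{maincorollary}

The method is not confined to selfinjective algebras. Herschend, Iyama and Oppermann conjectured that an $n$-representation infinite algebra has representation dimension at least $n+2$. They proved this for $n=2$, and also when the preprojective algebra is a finite module over a commutative noetherian ring \cite{HIO}. We remove the commutative ring here as well.

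\begin{maintheorem}
\label{th:D}
Let $\Lambda$ be an $n$-representation infinite algebra whose preprojective algebra is graded coherent on at least one side. Then $\repdim\Lambda\geqslant n+2$.
\end{maintheorem}

We do not prove their conjecture without the coherence assumption. Nor do we determine the exact value in Theorem~\ref{th:B} for general exponents.

Several ingredients of the proofs have earlier sources. Adams resolutions and the ghost lemma are standard, see \cite{Ch,BIKO}. The use of depth in Proposition~\ref{prop:3.2} is modelled on the depth theorem for loop spaces \cite{FHLT}. Proposition~\ref{prop:3.1} is related to the theorem of Mart\'inez-Villa and Zacharia that, over a selfinjective Koszul algebra with noetherian dual, high syzygies are weakly Koszul \cite{MZ}.

The paper is arranged as follows. Section~\ref{sec:preliminary} collects what we need on representation dimension, socle equivalence and Yoneda algebras. Theorem~\ref{th:A} is proved in Section~\ref{sec:bound}, Theorem~\ref{th:B} and Corollary~\ref{cor:C} in Section~\ref{sec:quantum}, and Theorem~\ref{th:D} in Section~\ref{sec:infinite}. We close with examples in Section~\ref{sec:examples}.

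\section{Representation dimension, socle equivalence and Yoneda algebras}
\label{sec:preliminary}

\subsection{Notation.}
We work over an arbitrary field $K$. Apart from Yoneda algebras, preprojective algebras and other explicitly graded rings, the algebras we consider are finite dimensional, basic, connected and not semisimple. We write $\mod A$ for the category of finitely generated right $A$-modules, and $\add M$ for the class of direct summands of finite direct sums of copies of $M$. Morphisms are composed from right to left. Our general reference is \cite{ARS}.

Let $\cD$ be the bounded derived category of $\mod A$, with shift $[1]$. For $X,Y$ in $\cD$ we put
\[
  \Hom^*(X,Y)=\bigoplus_{j\in\bZ}\Hom_{\cD}(X,Y[j]).
\]
If $A$ is selfinjective, then the stable category $\stmod A$ is triangulated with shift $[1]=\Omega^{-1}$, and it is the quotient of $\cD$ by the perfect complexes \cite{Ri}. For fixed $X,Y$ in $\cD$, the canonical map
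\begin{equation}
\label{eq:stable}
  \Hom_{\cD}(X,Y[j])\longrightarrow\stHom_A(X,Y[j])
\end{equation}
is bijective for all large $j$, see \cite[Corollary~6.3.4]{Bu} or \cite[Lemma~5.2]{BIKO}.

\subsection{Representation dimension.}

\begin{definition*}
The \emph{representation dimension} $\repdim A$ is the minimum of $\gldim\End_A M$, taken over the generator-cogenerators $M$ of $\mod A$.
\end{definition*}

Since $A$ is not semisimple, $\repdim A\geqslant 2$. A morphism $M_0\to X$ with $M_0\in\add M$ is a \emph{right $\add M$-approximation} if every morphism $M\to X$ factors through it. An \emph{$\add M$-approximation resolution} of $X$ of length at most $d$ is an exact sequence
\[
  0\to M_d\to\dots\to M_1\to M_0\to X\to 0,
\]
with all $M_i$ in $\add M$, which stays exact under $\Hom_A(M,-)$. If one exists, then the resolution built from minimal right approximations also has length at most $d$. We use the following criterion, see \cite{Au} and \cite[Lemma~2.1]{EHIS}.

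\begin{theorem}
\label{th:2.1}
Let $M$ be a generator-cogenerator of $\mod A$ and $d\geqslant0$. Then $\gldim\End_A M\leqslant d+2$ if and only if every $A$-module has an $\add M$-approximation resolution of length at most $d$.
\end{theorem}

The next statement is a form of the ghost lemma. It is essential for us that only finitely many shifts of $M$ occur in it.

\begin{lemma}
\label{lem:2.2}
Let $A$ be selfinjective and let $0\to M_d\to\dots\to M_0\to X\to0$ be exact, with all $M_i$ in $\add M$. Let $g_0,\dots,g_d$ be composable morphisms in $\stmod A$ such that $g_0$ has source $X$ and $\stHom_A(M[i],g_i)=0$ for all $i$. Then $g_d\cdots g_0=0$.
\end{lemma}

\begin{proof}
For $d=0$ we have $X\in\add M$, so $g_0=0$. Let $d\geqslant1$ and let $Y$ be the kernel of $M_0\to X$. There is a triangle $Y\to M_0\to X\xrightarrow{w}Y[1]$. Since $g_0$ vanishes on $M_0$, we have $g_0=g'w$ for some $g'$. The morphisms $(g_1g')[-1],g_2[-1],\dots,g_d[-1]$ satisfy the hypotheses for $Y$ and $d-1$. By induction $g_d\cdots g_1g'=0$, and the claim follows.
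\end{proof}

\subsection{Socle equivalence.}
Let $A$ be selfinjective, $B=A/\soc A$ and $S=A/\rad A$. Since $A$ is basic, $\soc A\cong S$. The $B$-modules are precisely the $A$-modules without nonzero projective summands. For an indecomposable projective module $P$, the only almost split sequence having $P$ as a summand of its middle term is
\begin{equation}
\label{eq:ar}
  0\to\rad P\to P\oplus(\rad P/\soc P)\to P/\soc P\to0,
\end{equation}
see \cite[Proposition~V.5.5]{ARS}. When $A$ and $A'$ are socle equivalent, we identify $A'/\soc A'$ with $B$. The first lemma rests on the factorisation used throughout \cite[Section~3]{AST}.

\begin{lemma}
\label{lem:2.3}
A nonzero morphism from a $B$-module to $S$ does not factor through a projective $A$-module.
\end{lemma}

\begin{proof}
A $B$-module has no epimorphism onto an indecomposable projective $A$-module. Hence any morphism from it to a projective $A$-module $P$ has image in $\rad P$. Every morphism $P\to S$ vanishes on $\rad P$.
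\end{proof}

The second lemma is the exchange of projective summands from \cite{AST}, for generators which contain $B$. Compare also \cite[Proposition~1.2]{EHIS}. We give a direct proof and do not use the general invariance theorem of \cite{AST}, for the reason explained in Example~\ref{ex:6.1}.

\begin{lemma}
\label{lem:2.4}
Let $A$ and $A'$ be socle equivalent, and let $N$ be a $B$-module.
\begin{enumerate}[(a)]
\item If $B\in\add N$, then $\gldim\End_A(N\oplus A)=\gldim\End_{A'}(N\oplus A')$.
\item If $S\in\add N$, then $\repdim A'\leqslant\gldim\End_A(N\oplus A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $X$ be a $B$-module. A minimal right $\add N$-approximation of $X$ is surjective, because $B\in\add N$. It is therefore a minimal right approximation with respect to both $\add(N\oplus A)$ and $\add(N\oplus A')$, and its kernel is again a $B$-module. So the minimal approximation resolutions of $X$ over $A$ and over $A'$ coincide. The remaining indecomposable modules are projective, and Theorem~\ref{th:2.1} applies.

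\smallskip

(b) Let $N_0\in\add N$ and let $P$ be projective. An epimorphism $N_0\oplus P\to X$ is a right $\add(N\oplus A)$-approximation if and only if $N_0\to X$ is a right $\add N$-approximation in $\stmod A$. Its kernel is the first term $Y$ of a triangle $Y\to N_0\to X\to Y[1]$. Thus the condition of Theorem~\ref{th:2.1} can be expressed in the triangulated category $\stmod A$, and it is preserved by the shift (compare \cite{X}). Hence
\[
  \gldim\End_A(\Omega^{-1}N\oplus A)=\gldim\End_A(N\oplus A).
\]
Since $\Omega^{-1}S\cong B$, we may apply (a) to $\Omega^{-1}N$.
\end{proof}

\subsection{Yoneda algebras.}
Let $E=E(A)=\Hom^*(S,S)$. This is a nonnegatively graded algebra with finite dimensional components, and $E_0$ is semisimple. For $X$ in $\cD$, composition makes $\Hom^*(X,S)$ a graded left $E$-module and $\Hom^*(S,X)$ a graded right $E$-module. The \emph{depth} of a right $E$-module $V$ is the infimum of the $i$ such that $\Ext^i_E(E_0,V)\neq0$.

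A graded algebra is \emph{graded left coherent} if its finitely generated graded left ideals are finitely presented. In this case the finitely presented graded left modules are closed under kernels, cokernels and extensions. In particular, they have resolutions by finitely generated projective modules.

\begin{lemma}
\label{lem:2.5}
Assume that $E$ is finitely generated and graded left coherent, and let $i\geqslant0$.
\begin{enumerate}[(a)]
\item For every $A$-module $M$, the space $\Tor_i^E(E_0,\Hom^*(M,S))$ is finite dimensional.
\item The $i$-th term of the minimal graded projective resolution of the right $E$-module $E_0$ is finitely generated.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $M$ is simple, then $\Hom^*(M,S)$ is a direct summand of $E$. The long exact sequence and induction on the length of $M$ show that $\Hom^*(M,S)$ is finitely presented for every $M$. It therefore has a resolution by finitely generated projective modules.

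\smallskip

(b) Since $E$ is a finitely generated algebra, the left module $E_0$ is finitely presented. Hence $\Tor_i^E(E_0,E_0)$ is finite dimensional. This space is the top of the term in question.
\end{proof}

\section{The lower bound}
\label{sec:bound}

In this section $A$ is selfinjective, and $E=E(A)$ is finitely generated and graded left coherent. We first realise the minimal projective resolution of $E_0$ by triangles in $\cD$.

Write $H=\Hom^*(S,-)$, and let $\cS$ consist of the direct summands of finite direct sums of shifts of $S$. Every finitely generated graded projective right $E$-module has the form $H(Q)$ with $Q\in\cS$. For $Q\in\cS$ and $X\in\cD$ there are natural isomorphisms
\begin{align}
  \Hom^*(Q,X)&\cong\Hom_E\big(H(Q),H(X)\big),\label{eq:hom}\\
  \Hom^*(X,Q)&\cong H(Q)\otimes_E\Hom^*(X,S),\label{eq:tensor}
\end{align}
as one sees by taking $Q=S$.

Put $X_0=A$. Since $A$ is injective and $\soc A\cong S$, we have $H(X_0)\cong E_0$. We construct inductively triangles
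\[
  Q_i\xrightarrow{\ u_i\ }X_i\xrightarrow{\ f_i\ }X_{i+1}\xrightarrow{\ v_i\ }Q_i[1]
  \qquad(i\geqslant0)
\]
such that $Q_i\in\cS$ and $H(u_i)$ is a projective cover. Suppose that $H(X_i[-i])$ is the $i$-th syzygy of $E_0$. It is finitely generated by Lemma~\ref{lem:2.5}(b), so \eqref{eq:hom} provides $u_i$. Completing $u_i$ to a triangle, we obtain an exact sequence
\[
  0\to H(X_{i+1}[-1])\to H(Q_i)\to H(X_i)\to0 .
\]
Thus $H(X_{i+1}[-i-1])$ is the next syzygy, and the construction continues. For $u_0$ we take the inclusion of $\soc A$. Then $X_1=A/\soc A$, and $f_0$ is the canonical projection.

For $i\geqslant1$ put $d_i=v_{i-1}u_i:Q_i\to Q_{i-1}[1]$. By construction, applying $H$ to the complex
\begin{equation}
\label{eq:Q}
  \cdots\to Q_2[-2]\to Q_1[-1]\to Q_0,
\end{equation}
whose differentials are the shifted $d_i$, gives the minimal projective resolution of $E_0$.

The morphisms $f_i$ vanish on all shifts of $S$. We now show that they vanish on any module, provided the degree is large. To lighten the notation, we omit shifts of morphisms in compositions.

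\begin{proposition}
\label{prop:3.1}
Let $M$ be an $A$-module and $i\geqslant0$. Then $\Hom_{\cD}(M,f_i[j])=0$ for all large $j$.
\end{proposition}

\begin{proof}
By \eqref{eq:tensor}, applying $\Hom^*(M,-)$ to \eqref{eq:Q} gives a complex with homology $\Tor^E_*(E_0,\Hom^*(M,S))$. By Lemma~\ref{lem:2.5}(a), this complex is exact at each fixed position in all large degrees.

We argue by induction on $i$. For $i=0$, we have $\Hom_{\cD}(M,A[j])=0$ whenever $j>0$, since $A$ is injective. Let $i\geqslant1$, and let $x:M\to X_i[j]$ with $j$ large. The morphism
\[
  v_{i-1}x:M\to Q_{i-1}[j+1]
\]
is a cycle of the above complex, because $u_{i-1}v_{i-1}=0$. As $j$ is large, it is a boundary. So there is $z:M\to Q_i[j]$ with
\[
  v_{i-1}x=d_iz=v_{i-1}u_iz .
\]
Hence $x-u_iz=f_{i-1}w$ for some $w:M\to X_{i-1}[j]$. By the induction hypothesis, $f_{i-1}w=0$. Therefore $f_ix=f_iu_iz=0$.
\end{proof}

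The depth of $E$ ensures that a long product of the $f_i$ survives in the stable category.

\begin{proposition}
\label{prop:3.2}
Let $\delta$ be an integer with $2\leqslant\delta\leqslant\depth E$. Then the composition $f_{\delta-1}\cdots f_1$ is nonzero in $\stmod A$.
\end{proposition}

\begin{proof}
By \eqref{eq:hom}, applying $\Hom^*(-,S)$ to \eqref{eq:Q} gives a complex with cohomology $\Ext^*_E(E_0,E)$. It is therefore exact at the positions $0,\dots,\delta-1$.

Let $\pi:A\to S$ be the canonical projection. We claim that for $0\leqslant i\leqslant\delta$ there is $h_i:X_i\to S$ with
\[
  \pi=h_if_{i-1}\cdots f_0 .
\]
Take $h_0=\pi$. Since $\soc A\subseteq\rad A$, we have $\pi u_0=0$, and so $h_1$ exists. Suppose that $h_i$ is given, with $1\leqslant i<\delta$. The morphism $h_iu_i:Q_i\to S$ is a cocycle, because $u_iv_i=0$. Hence it is a coboundary, that is,
\[
  h_iu_i=bd_i=bv_{i-1}u_i
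\]
for some $b:Q_{i-1}[1]\to S$. It follows that $h_i-bv_{i-1}=h_{i+1}f_i$ for some $h_{i+1}$. Since $v_{i-1}f_{i-1}=0$, we get $h_{i+1}f_if_{i-1}=h_if_{i-1}$. This proves the claim.

Now consider
\[
  h=h_\delta f_{\delta-1}\cdots f_1:A/\soc A\longrightarrow S .
\]
It is a morphism in $\cD$ between two modules, hence a module homomorphism. It is nonzero, because $hf_0=\pi$. By Lemma~\ref{lem:2.3} it remains nonzero in $\stmod A$. So does its factor $f_{\delta-1}\cdots f_1$.
\end{proof}

These two propositions yield Theorem~\ref{th:A}.

\begin{theorem}
\label{th:3.3}
Let $A$ be a selfinjective algebra such that $E(A)$ is finitely generated and graded left coherent. Then $\repdim A\geqslant\depth E(A)+1$. This applies in particular if $E(A)$ is left noetherian.
\end{theorem}

\begin{proof}
Let $\delta=\repdim A$ and $d=\delta-2\geqslant0$. Assume that $\delta\leqslant\depth E$. By Theorem~\ref{th:2.1}, there is a module $M$ such that every $A$-module has an $\add M$-approximation resolution of length at most $d$.

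By Proposition~\ref{prop:3.1} and the bijectivity of \eqref{eq:stable} in large degrees, there is an integer $t$ such that
\[
  \stHom_A(M,f_i[j])=0\qquad\text{for } 1\leqslant i\leqslant d+1 \text{ and } j\geqslant t .
\]
For $0\leqslant i\leqslant d$, put $g_i=f_{i+1}[t+d]$. Then
\[
  \stHom_A(M[i],g_i)\cong\stHom_A(M,f_{i+1}[t+d-i])=0 .
\]
The source of $g_0$ is the module $\Omega^{-t-d}(A/\soc A)$, which has a resolution of length at most $d$. Lemma~\ref{lem:2.2} gives $g_d\cdots g_0=0$. Shifting back, we get $f_{\delta-1}\cdots f_1=0$ in $\stmod A$, contrary to Proposition~\ref{prop:3.2}. Hence $\delta>\depth E$.

Finally, if $E$ is left noetherian, then it is graded left coherent. Moreover $E_{\geqslant1}$ is then a finitely generated left ideal, so $E$ is a finitely generated algebra.
\end{proof}

The module that violates the resolution bound is thus always a high cosyzygy of a simple module. The argument does not bound the dimension of $\stmod A$ in the sense of Rouquier, where all shifts of $M$ are allowed.

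\section{Quantum complete intersections and Koszul algebras}
\label{sec:quantum}

We begin by checking the hypotheses of Theorem~\ref{th:3.3} for quantum complete intersections.

\begin{lemma}
\label{lem:4.1}
Let $\Lambda$ be a quantum complete intersection on $n$ generators. Then $E(\Lambda)$ is noetherian on both sides and has depth $n$.
\end{lemma}

\begin{proof}
By \cite[Theorem~3.7 and Lemmas~5.1, 5.2]{BO2}, the algebra $E=E(\Lambda)$ is an iterated twisted tensor product of the algebras $E(K[x_i]/(x_i^{a_i}))$. The $i$-th factor is commutative, and equals $K[z_i]\oplus y_iK[z_i]$ with $y_i$ of degree $1$ and $z_i$ of degree $2$. Consequently the monomials
\[
  y_1^{\varepsilon_1}\cdots y_n^{\varepsilon_n}z_1^{m_1}\cdots z_n^{m_n}
  \qquad(\varepsilon_i\in\{0,1\},\ m_i\geqslant0)
\]
form a basis of $E$, and $z_i$ commutes with each of them up to a nonzero scalar. The $z_i$ generate an iterated skew polynomial ring, over which $E$ is a finitely generated module on both sides. So $E$ is noetherian.

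For the depth we use the argument of Rees' lemma. There is a graded automorphism $\sigma$ of $E$ with $ez_i=z_i\sigma(e)$ for all $e\in E$. Right multiplication by $z_i$ is a natural transformation $V\to V^\sigma$ from a right $E$-module to its twist by $\sigma$. It vanishes on $K$, and so by naturality it induces zero maps $\Ext^r_E(K,V)\to\Ext^r_E(K,V^\sigma)$. If $z_i$ acts injectively on $V$, we obtain $\Hom_E(K,V)=0$ and exact sequences
\[
  0\to\Ext^r_E(K,V^\sigma)\to\Ext^r_E\big(K,(V/Vz_i)^\sigma\big)\to\Ext^{r+1}_E(K,V)\to0 .
\]
Twisting does not change the depth, so $\depth V/Vz_i=\depth V-1$. The above basis shows that $z_i$ acts injectively on $E/(z_1,\dots,z_{i-1})$. The last quotient $E/(z_1,\dots,z_n)$ is nonzero and finite dimensional, hence of depth $0$. Therefore $\depth E=n$.
\end{proof}

Socle equivalence changes the syzygy functor, but for local algebras it does not change the Auslander--Reiten translates of modules. This is enough to control the Yoneda algebra.

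\begin{proposition}
\label{prop:4.2}
Let $\Lambda=K\oplus\Lambda_1\oplus\dots\oplus\Lambda_s$, with $\Lambda_s\neq0$, be a graded selfinjective algebra generated by $\Lambda_1$, with defining relations of degree less than $s$. Assume that $E(\Lambda)$ is noetherian on both sides. If $A$ is socle equivalent to $\Lambda$, then $E(A)$ is noetherian on both sides, and $\depth E(A)\geqslant\depth E(\Lambda)$.
\end{proposition}

\begin{proof}
We have $\soc\Lambda=\Lambda_s$. Put $B=\Lambda/\Lambda_s=A/\soc A$ and $J=\rad A$. Then $A/J=K$, the socle of $A$ has dimension one, and $\dim_KA=\dim_K\Lambda$.

We first determine the graded algebra $\gr A$ associated with the powers of $J$. Since $\rad^sB=0$, we have $J^s\subseteq\soc A$. If $J^s$ were zero, then $J^{s-1}\subseteq\soc A$, whereas $\rad^{s-1}B\neq0$. So $J^s=\soc A$, and $\gr A$ agrees with $\Lambda$ in degrees less than $s$. The generators of $\gr A$ therefore satisfy the relations of $\Lambda$. This gives a surjection $\Lambda\to\gr A$, which is bijective by dimension.

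Next we show that
\begin{equation}
\label{eq:betti}
  \dim_K\Ext^j_A(K,K)=\dim_K\Ext^j_\Lambda(K,K)\qquad\text{for all } j\geqslant0 .
\end{equation}
Let $X$ be an indecomposable $B$-module. If $X\not\cong B$, then the almost split sequences ending at $X$ over $A$ and over $\Lambda$ consist of $B$-modules, by \eqref{eq:ar}. Both are almost split in $\mod B$, so $\tau_AX\cong\tau_\Lambda X$. If $X\cong B$, then $\tau_AX=\rad A$ and $\tau_\Lambda X=\rad\Lambda$, and both are the injective envelope of $K$ in $\mod B$. Thus $\tau_A^jK\cong\tau_\Lambda^jK$ for all $j\geqslant0$.

Over a selfinjective algebra $\tau\cong\Omega^2\nu$, where the Nakayama functor $\nu$ is an autoequivalence of the module category. Here $\nu K\cong K$, and so
\[
  \Omega_A^{2j}K\cong\Omega_\Lambda^{2j}K .
\]
Comparing tops proves \eqref{eq:betti} in even degrees. For either algebra, the numbers $b_j=\dim_K\Ext^j(K,K)$ satisfy
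\[
  b_j\dim_K\Lambda=\dim_K\Omega^jK+\dim_K\Omega^{j+1}K .
\]
Taking $j$ even, we see that the odd syzygies of $K$ over the two algebras have equal dimensions. Taking $j$ odd then proves \eqref{eq:betti} in odd degrees.

The algebra $E(A)$ is the cohomology of the cobar construction of $A$, whose term of degree $j$ is the dual of $J^{\otimes j}$. The powers of $J$ induce an increasing nonnegative filtration on this differential graded algebra, finite in each degree. The associated graded object is the cobar construction of $\gr A\cong\Lambda$. We obtain a multiplicative spectral sequence from $E(\Lambda)$ to $E(A)$, which degenerates by \eqref{eq:betti}. Hence $E(A)$ has a nonnegative filtration with $\gr E(A)\cong E(\Lambda)$.

It follows that $E(A)$ is noetherian on both sides. Moreover, a resolution of $K$ by finitely generated free graded modules over $\gr E(A)$ lifts to a filtered free resolution over $E(A)$. Consequently $\Ext^i_{E(A)}(K,E(A))$ has a filtration, bounded below, whose associated graded space is a subquotient of $\Ext^i_{E(\Lambda)}(K,E(\Lambda))$, see \cite[Section~3]{Bj}. This gives the inequality of depths.
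\end{proof}

We can now establish Theorem~\ref{th:B}.

\begin{theorem}
\label{th:4.3}
Let $\Lambda$ be a quantum complete intersection with exponents $a_1,\dots,a_n$, and let $A$ be a selfinjective algebra socle equivalent to $\Lambda$. Then $n+1\leqslant\repdim A\leqslant2n$. If all $a_i$ equal $2$, then $\repdim A=n+1$.
\end{theorem}

\begin{proof}
Theorem~\ref{th:3.3} and Lemma~\ref{lem:4.1} give $\repdim\Lambda\geqslant n+1$.

For $n=1$ the lower bound for $A$ is trivial. For $n=2$, the algebra $\Lambda$ is representation-infinite, hence so is $A$, and $\repdim A\geqslant3$. Let $n\geqslant3$. The socle of $\Lambda$ lies in degree $s=\sum_i(a_i-1)$, and $s\geqslant a_i+1\geqslant3$ for every $i$. So the relations of $\Lambda$ have degree less than $s$. By Proposition~\ref{prop:4.2}, $E(A)$ is noetherian of depth at least $n$. Theorem~\ref{th:3.3} yields $\repdim A\geqslant n+1$.

For the upper bound, let $M$ be the twisted tensor product of the modules $\bigoplus_{j=1}^{a_i}K[x_i]/(x_i^j)$. It is a generator-cogenerator of $\mod\Lambda$ with $\gldim\End_\Lambda M\leqslant2n$, by the proof of \cite[Theorem~3.2]{BO1}. Since $K$ is a direct summand of $M$, Lemma~\ref{lem:2.4}(b) gives $\repdim A\leqslant2n$.

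If all $a_i$ equal $2$, then $A/\soc A$ has Loewy length $n$. Hence $A$ has Loewy length at most $n+1$, and $\repdim A\leqslant n+1$ by Auslander's bound \cite{Au}.
\end{proof}

By a \emph{Koszul algebra} we mean a graded algebra $A=A_0\oplus A_1\oplus\cdots$, with $A_0$ a finite product of copies of $K$, such that $A_0$ has a linear graded projective resolution. Its Koszul dual is $E(A)$, which is generated in degrees $0$ and $1$. If $A$ is connected and selfinjective of Loewy length $s+1$, then $E(A)$ has global dimension $s$, and $\Ext^i_{E(A)}(E(A)_0,E(A))$ is nonzero exactly for $i=s$. This is due to Smith \cite{Sm} for local algebras and to Mart\'inez-Villa \cite{MV} in general. The following statement contains Corollary~\ref{cor:C}.

\begin{corollary}
\label{cor:4.4}
Let $\Lambda$ be a selfinjective Koszul algebra of Loewy length $s+1$. If $E(\Lambda)$ is graded coherent on at least one side, then $\repdim\Lambda=s+1$. If $\Lambda$ is local and $E(\Lambda)$ is noetherian on both sides, then $\repdim A=s+1$ for every selfinjective algebra $A$ socle equivalent to $\Lambda$.
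\end{corollary}

\begin{proof}
An algebra and its opposite have the same representation dimension, so we may assume that $E(\Lambda)$ is graded left coherent. Its depth is $s$. Theorem~\ref{th:3.3} and Auslander's bound give $\repdim\Lambda=s+1$.

In the second statement, $A$ has Loewy length at most $s+1$, so only the lower bound is needed. For $s\leqslant2$ it holds because $A$ and $\Lambda$ are both representation-finite or both representation-infinite. For $s\geqslant3$ the relations of $\Lambda$, being quadratic, have degree less than $s$. We conclude by Proposition~\ref{prop:4.2} and Theorem~\ref{th:3.3}.
\end{proof}

\section{$n$-representation infinite algebras}
\label{sec:infinite}

Let $\Lambda$ be an algebra of global dimension at most $n$, let $\nu$ be the Serre functor of its bounded derived category, and put $\nu_n=\nu[-n]$. Following \cite{HIO}, $\Lambda$ is \emph{$n$-representation infinite} if $P_j=\nu_n^{-j}\Lambda$ is a module for every $j\geqslant0$. Its \emph{preprojective algebra} is
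\[
  \Pi=\bigoplus_{j\geqslant0}\Hom_\Lambda(\Lambda,P_j).
\]
Let $\cP=\add\{P_j\mid j\geqslant0\}$. We use the following facts from \cite[Theorem~1.1 and Sections~2, 4]{HIO}.
\begin{enumerate}[(1)]
\item $\Hom_\Lambda(P_i,P_j)$ equals $\Pi_{j-i}$ for $j\geqslant i$, and vanishes for $j<i$. In particular, $\cP$ contains infinitely many nonisomorphic indecomposable modules.
\item $\Ext^r_\Lambda(U,V)=0$ for $U,V\in\cP$ and $0<r<n$.
\item Every indecomposable nonprojective $X\in\cP$ is the end term of an \emph{$n$-almost split sequence}
\[
  \xi_X:\qquad 0\to Y\to C_{n-1}\to\dots\to C_0\to X\to0 .
\]
This is an exact sequence with terms in $\cP$, $Y\neq0$, and morphisms in the radical. The complex $\Hom_\Lambda(U,\xi_X)$ is exact for every $U\in\cP$ which does not have $X$ as a direct summand.
\end{enumerate}

The analogue of Proposition~\ref{prop:3.1} is the following.

\begin{proposition}
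\label{prop:5.1}
Assume that $\Pi$ is graded left coherent, and let $M$ be a $\Lambda$-module. Then $\Hom_\Lambda(M,\xi_X)$ is exact for all but finitely many indecomposable nonprojective $X$ in $\cP$.
\end{proposition}

\begin{proof}
By (1), the covariant linear functors from $\cP$ to vector spaces correspond to the graded left $\Pi$-modules vanishing in negative degrees. The representable functors correspond to the finitely generated projective modules among these.

Let $L_0$ be the restriction of $\Hom_\Lambda(M,-)$ to $\cP$. A projective presentation of $M$ exhibits $L_0$ as the kernel of a morphism between representable functors. By coherence, there are exact sequences of functors on $\cP$
\[
  0\to L_{i+1}\to\Hom_\Lambda(U_i,-)\to L_i\to0\qquad(i\geqslant0)
\]
with $U_i\in\cP$. Suppose that $X$ is not a direct summand of $U_0\oplus\dots\oplus U_{n+1}$, and regard $\xi_X$ as a complex in homological degrees $0,\dots,n+1$. By (3), $\Hom_\Lambda(U_i,\xi_X)$ is exact for $i\leqslant n+1$. Hence, for $0\leqslant r\leqslant n+1$,
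\[
  H_r\big(L_0(\xi_X)\big)\cong H_{r-1}\big(L_1(\xi_X)\big)\cong\dots\cong H_{-1}\big(L_{r+1}(\xi_X)\big)=0 .\qedhere
\]
\end{proof}

This leads to Theorem~\ref{th:D}.

\begin{theorem}
\label{th:5.2}
Let $\Lambda$ be $n$-representation infinite, with $\Pi$ graded coherent on at least one side. Then $\repdim\Lambda\geqslant n+2$.
\end{theorem}

\begin{proof}
The opposite algebra of $\Lambda$ is $n$-representation infinite, with preprojective algebra the opposite of $\Pi$. So we may assume that $\Pi$ is graded left coherent. Suppose that $\repdim\Lambda\leqslant n+1$. By Theorem~\ref{th:2.1}, there is a module $M$ such that every module has an $\add M$-approximation resolution of length at most $n-1$. By (1) and Proposition~\ref{prop:5.1}, we can choose $X$ such that $\Hom_\Lambda(M,\xi_X)$ is exact.

The identity of $X$ then lifts to a morphism of complexes from its $\add M$-approximation resolution to $\xi_X$. This resolution is an $n$-fold extension of $X$ by the zero module. Hence the class of $\xi_X$ in $\Ext^n_\Lambda(X,Y)$ is zero.

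On the other hand, let $Z_i$ be the image of the morphism starting at $C_i$, so that $Z_0=X$. The sequence $0\to Y\to C_{n-1}\to Z_{n-1}\to0$ does not split, since $Y\to C_{n-1}$ is in the radical. By (2), the connecting homomorphisms
\[
  \Ext^1_\Lambda(Z_{n-1},Y)\to\Ext^2_\Lambda(Z_{n-2},Y)\to\dots\to\Ext^n_\Lambda(X,Y)
\]
are injective. Up to sign, they carry the class of this short exact sequence to that of $\xi_X$. So the latter is nonzero, a contradiction.
\end{proof}

\section{Examples}
\label{sec:examples}

Our first example explains the hypothesis on $N$ in Lemma~\ref{lem:2.4}.

\begin{example}
\label{ex:6.1}
For nonzero $\lambda\in K$, let
\[
  A(\lambda)=K\langle x,y\rangle/(x^2,y^2,xy-\lambda yx).
\]
All these algebras have the same quotient $B$ by the socle. The $B$-modules $M_a=B/(x+ay)B$, for $a\in K$, are pairwise nonisomorphic. In $A(\lambda)$, the element $g=x+ay$ satisfies $gx=ayx$ and $gy=\lambda yx$. Hence the first syzygy of $M_a$ over $A(\lambda)$ is $M_{-a/\lambda}$. In particular, there is an exact sequence
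\[
  0\to M_{-1/\lambda}\to A(\lambda)\to M_1\to0,
\]
but there is no exact sequence with the same end terms and middle term $A(\mu)$ for $\mu\neq\lambda$. Thus the projective summand of an arbitrary short exact sequence cannot always be exchanged, as is asserted in \cite[Proposition~3.1]{AST}. This is not a counterexample to the main theorem of \cite{AST}, since all the $A(\lambda)$ have representation dimension three.
\end{example}

The next two examples illustrate Theorem~\ref{th:B}.

\begin{example}
\label{ex:6.2}
Let $\Lambda$ be a quantum exterior algebra on $n\geqslant2$ generators such that no $q_{ij}$ is a root of unity. The bounds of \cite{BO2} and \cite{Au} place its representation dimension between $3$ and $n+1$. By Theorem~\ref{th:B}, it equals $n+1$. The proof of Theorem~\ref{th:3.3} is explicit here: for any generator $M$ and all large $t$, the module $\Omega^{-t}K$ has no resolution by $\add M$ of length less than $n-1$.
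\end{example}

\begin{example}
\label{ex:6.3}
Let $A$ be generated by $x,y,z$, subject to
\[
  x^2=y^2=z^2=0,\qquad zx=xz,\qquad zy=yz,\qquad yx=xy+xyz .
\]
It has the basis $1,x,y,z,xy,xz,yz,xyz$, and its socle is spanned by $xyz$. So $A$ is local, selfinjective and socle equivalent to the commutative algebra $K[x,y,z]/(x^2,y^2,z^2)$, which is also its associated graded algebra. Being noncommutative, $A$ is not isomorphic to $\gr A$, and hence is not a quantum complete intersection. Theorem~\ref{th:B} gives $\repdim A=4$.

In the same way, every selfinjective algebra socle equivalent to the exterior algebra on $n$ generators has representation dimension $n+1$. These are the algebras considered at the end of \cite[Example~5.3]{AST}.
\end{example}

The last example comes from noncommutative projective geometry.

\begin{example}
\label{ex:6.4}
Let $R$ be a noetherian connected graded Koszul Artin--Schelter regular algebra of global dimension $s\geqslant2$. For instance, $R$ may be a three-dimensional Sklyanin algebra \cite{ATV}, with an automorphism of the elliptic curve of any order. The Koszul dual $\Lambda$ of $R$ is a local selfinjective algebra of Loewy length $s+1$ \cite{Sm}, and its Yoneda algebra is noetherian. By Corollary~\ref{cor:4.4}, $\Lambda$ and all selfinjective algebras socle equivalent to it have representation dimension $s+1$.

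Furthermore, the Beilinson algebra of $R$ is $(s-1)$-representation infinite, and its preprojective algebra is a twist of a quasi-Veronese algebra of $R$ \cite{MM}. It is therefore noetherian. By Theorem~\ref{th:D}, the Beilinson algebra has representation dimension at least $s+1$.
\end{example}

\begin{thebibliography}{99}

\bibitem{ATV}
M.~Artin, J.~Tate, M.~Van den Bergh,
Some algebras associated to automorphisms of elliptic curves,
in: The Grothendieck Festschrift I, Progr. Math. 86, Birkh\"auser, 1990.

\bibitem{AST}
I.~Assem, A.~Skowro\'nski, S.~Trepode,
Invariance of representation dimension under socle equivalence of selfinjective algebras,
arXiv preprint, October 2017.

\bibitem{Au}
M.~Auslander,
Representation dimension of Artin algebras,
Queen Mary College Mathematics Notes, London, 1971.

\bibitem{ARS}
M.~Auslander, I.~Reiten, S.~O.~Smal\o,
Representation Theory of Artin Algebras,
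Cambridge University Press, 1995.

\bibitem{Be}
P.~A.~Bergh,
Representation dimension and finitely generated cohomology,
Adv. Math. 219 (2008); arXiv:0711.2794.

\bibitem{BIKO}
P.~A.~Bergh, S.~B.~Iyengar, H.~Krause, S.~Oppermann,
Dimensions of triangulated categories via Koszul objects,
Math. Z. 265 (2010); arXiv:0802.0952.

\bibitem{BO1}
P.~A.~Bergh, S.~Oppermann,
The representation dimension of quantum complete intersections,
J. Algebra 320 (2008); arXiv:0710.2606.

\bibitem{BO2}
P.~A.~Bergh, S.~Oppermann,
Cohomology of twisted tensor products,
J. Algebra 320 (2008); arXiv:0803.3689.

\bibitem{Bj}
J.-E.~Bj\"ork,
The Auslander condition on Noetherian rings,
in: Lecture Notes in Math. 1404, Springer, 1989.

\bibitem{Bu}
R.-O.~Buchweitz,
Maximal Cohen--Macaulay Modules and Tate Cohomology,
Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem{CCWX}
L.~Chen, Z.~Chen, Y.~Wen, W.~Xia,
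Auslander--Reiten translation and the representation dimension of tame algebras,
arXiv:2611.41684.

\bibitem{Ch}
J.~D.~Christensen,
Ideals in triangulated categories: phantoms, ghosts and skeleta,
Adv. Math. 136 (1998).

\bibitem{EHIS}
K.~Erdmann, T.~Holm, O.~Iyama, J.~Schr\"oer,
Radical embeddings and representation dimension,
Adv. Math. 185 (2004).

\bibitem{FHLT}
Y.~F\'elix, S.~Halperin, J.-M.~Lemaire, J.-C.~Thomas,
Mod $p$ loop space homology,
Invent. Math. 95 (1989).

\bibitem{HIO}
M.~Herschend, O.~Iyama, S.~Oppermann,
$n$-representation infinite algebras,
Adv. Math. 252 (2014); arXiv:1205.1272.

\bibitem{I}
O.~Iyama,
Finiteness of representation dimension,
Proc. Amer. Math. Soc. 131 (2003).

\bibitem{KK}
H.~Krause, D.~Kussin,
Rouquier's theorem on representation dimension,
in: Contemp. Math. 406, Amer. Math. Soc., 2006.

\bibitem{MV}
R.~Mart\'inez-Villa,
Graded, selfinjective, and Koszul algebras,
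J. Algebra 215 (1999).

\bibitem{MZ}
R.~Mart\'inez-Villa, D.~Zacharia,
Approximations with modules having linear resolutions,
J. Algebra 266 (2003).

\bibitem{MM}
H.~Minamoto, I.~Mori,
The structure of AS-Gorenstein algebras,
Adv. Math. 226 (2011).

\bibitem{O}
S.~Oppermann,
Lower bounds for Auslander's representation dimension,
Duke Math. J. 148 (2009).

\bibitem{Ri}
J.~Rickard,
Derived categories and stable equivalence,
J. Pure Appl. Algebra 61 (1989).

\bibitem{R}
R.~Rouquier,
Representation dimension of exterior algebras,
Invent. Math. 165 (2006).

\bibitem{Sm}
S.~P.~Smith,
Some finite dimensional algebras related to elliptic curves,
in: CMS Conf. Proc. 19, Amer. Math. Soc., 1996.

\bibitem{X}
C.~C.~Xi,
Representation dimension and quasi-hereditary algebras,
Adv. Math. 168 (2002).

\end{thebibliography}

\end{document}
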